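\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\RR}{\mathcal R}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bu}{\bar u}
\newcommand{\bn}{\bar\nu}

\begin{document}
\title[Spatial gene networks at every density]{Law of large numbers for multiscale spatial gene networks at every density}
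\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a gene network on $N^d$ cells in which abundant species, with about $l$ molecules per cell, diffuse and react on site with rare immobile species. We prove a law of large numbers in every dimension, for rates that are nonlinear in both scales, and with no density condition on $l\ge1$. The limit is a reaction-diffusion system coupled to a Kolmogorov equation at each point. The convergence holds in the supremum norm if and only if $l/\log N\to\infty$, and in the discrete Sobolev norm of order $\beta\in[0,2)$ if and only if $lN^{-2\beta}\to\infty$. For smooth rates, our error bound in the supremum norm is optimal up to logarithms. This improves a theorem of Debussche and Huguet. The main tool is a local equilibrium estimate that is uniform in $l$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

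\section{Introduction}

Gene regulatory networks are commonly described by Markov jump processes, and laws of large numbers justify replacing these processes by differential equations. For well-stirred systems this goes back to Kurtz \cite{Kur}. In the spatial model of Arnold and Theodosopulu \cite{AT}, the domain is cut into cells of size $1/N$. Each cell holds about $l$ molecules, which react within it and jump to its neighbours. The first results needed $l/N^2\to\infty$, and Blount \cite{Bl92} obtained convergence in the supremum norm when $l/\log N\to\infty$. For models with one scale and particular rates, lower densities have been treated in weaker topologies by Kotelenez \cite{Kot}, by Blount \cite{Bl94}, and in the theory of hydrodynamic limits \cite{BDPP,DP}.

Gene networks also contain species with only a few copies. In the well-stirred case their jumps survive in the limit \cite{CDMR}. Debussche and Nguepedja Nankep \cite{DN19,DN21} studied spatial versions in which a reaction of the rare species involves many cells. On-site reactions were treated by Debussche and Huguet \cite{DH}, whose work is the closest to ours. They take $d=1$, a confining drift, and rates that are affine in the rare species, with no product of the two species in the slow reactions. For $0<\alpha<\beta<1/2$ they prove convergence to a PDE coupled to an ODE, in $(L^\infty\cap H_N^\beta)\times H^{-\alpha}$, provided that
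\[
lN^{-2\beta}/\log N\to\infty .
\]
Both the affine structure and the power of $N$ come from estimating products in Sobolev spaces, and they suggest that Blount's condition is too weak for this model. A related line of work concerns ion channels \cite{Aus,RTW,FMM}. There the diffusing variable has no jumps of its own and the channels have finitely many states. In that setting Fan, McGinnis and Mori \cite{FMM} obtain an error of order about $N^{-1/3}$ in dimension one.

Our aim is to determine exactly which density the on-site model needs. In negative Sobolev norms it needs none: the law of large numbers holds for all $l\ge1$, including fixed $l$. In strong norms the necessary and sufficient conditions are $l/\log N\to\infty$ for $L^\infty$, and $lN^{-2\beta}\to\infty$ for $H^\beta_N$ with $0\le\beta<2$. In particular Blount's condition does suffice. These results hold in every dimension, for any number of species, for nonlinear rates, and on the whole lifespan of the limit. For nonlinear rates, the limit has to record the local law of the rare species, and not only their mean. For smooth rates we also bound the distance to the deterministic lattice system, in the supremum norm, by $l^{-1/2}+N^{-\min(d,4)/2}$ up to logarithms. Both powers are optimal. We do not optimise the logarithm in front of the second one, and we do not study the limit of the fluctuations.

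The proof uses no product rule. We show that the number of abundant molecules in a cell behaves like a Poisson variable, whose parameter is the drift part of the mild formula. Poisson local equilibrium is a classical idea in hydrodynamic limits \cite{BDPP,DP}. What is needed here is a quantitative form that is uniform in $l$ and allows an immobile random environment. Our treatment of the stochastic convolution follows Blount \cite{Bl92}. As in \cite{DH}, we stop the process and pass through a discrete equation.

The article is organised as follows. Section \ref{sec:model} contains the model and the results. Section \ref{sec:Y} controls the jumps of the continuous scale, Section \ref{sec:le} proves local equilibrium, and Section \ref{sec:v} treats the discrete scale. Section \ref{sec:conv} concludes and proves the lower bounds. The deterministic systems are constructed in Appendix \ref{sec:app}.

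\section{The spatial gene network and its limit}\label{sec:model}

\subsection{The stochastic model}
Let $\T^d=\R^d/\Z^d$ and $\T^d_N=(N^{-1}\Z/\Z)^d$. A function on $\T_N^d$ is identified with a step function on the cells $x+[0,1/N)^d$, and $P_N$ denotes averaging over cells. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\T^d)$, and
\[
\Delta_Nh(x)=N^2\sum_{y\sim x}(h(y)-h(x)),\qquad \|h\|_{H_N^\beta}=\|(1-\Delta_N)^{\beta/2}h\|_{L^2}.
\]
For vectors, $|\cdot|$ is the sum of the absolute values of the coordinates. The norm $\|\cdot\|_\infty$ is a supremum over space and coordinates.

There are $m$ abundant species (the continuous scale) and $n$ rare species (the discrete scale). Their numbers at $x\in\T_N^d$ are $\eta^N_x\in\N^m$ and $v^N_x\in\N^n$. We set $u^N=\eta^N/l$, where $l=l(N)\ge1$. Each abundant molecule of type $a$ jumps to each neighbouring site at rate $D_aN^2$, with $D_a>0$, and we put $D=\mathrm{diag}(D_a)$. Rare molecules do not move.

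There is a finite set of reactions $\RR_C\sqcup\RR_D$. At each site, reaction $r$ performs
\[
(\eta^N_x,v^N_x)\longrightarrow(\eta^N_x+\gamma_r,\,v^N_x+\gamma_r')
\quad\text{at rate}\quad
\begin{cases}l\lambda_r(u^N_x,v^N_x),&r\in\RR_C,\\ \lambda_r(u^N_x,v^N_x),&r\in\RR_D.\end{cases}
\]
Here $\gamma_r\in\Z^m$, $\gamma'_r\in\Z^n$, and $\gamma_r'=0$ for $r\in\RR_C$. A slow reaction $r\in\RR_D$ may thus change both scales. The rates are nonnegative, may depend on $N$, and vanish when the jump would make a population negative. The drift due to reactions is
\[
R=\sum_{r\in\RR_C}\gamma_r\lambda_r+\frac1l\sum_{r\in\RR_D}\gamma_r\lambda_r .
\]
The process is defined up to its explosion time. Every event below that bounds the process on $[0,T]$ is understood to include non-explosion.

For a function $f$ on $l^{-1}\N^m\times\N^n$, let $\partial_af(u,k)=l\,(f(u+e_a/l,k)-f(u,k))$. A family of functions, indexed by $N$ and possibly by other parameters, is \emph{of class $\FF_j$} if the functions and their differences of order at most $j$ are bounded by $C(1+|u|+|k|)^C$, with one constant $C$ for the whole family. We fix $K\ge1$, put $G(u)=K(1+|u|)^K$, and denote by $s_r$ the sum of the coordinates of $\gamma_r'$.

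\begin{ass}\label{ass:rate}
The rates are of class $\FF_1$, and
\begin{equation}\label{eq:lyap}
\sum_{r\in\RR_D}\lambda_r(u,k)\,(e^{s_r/K}-1)\le G(u)(1+|k|).
\end{equation}
\end{ass}

Condition \eqref{eq:lyap} holds if the reactions that increase the number of rare molecules have rates at most linear in $k$. Some condition of this kind is needed, since otherwise a single cell may explode.

\begin{ass}\label{ass:init}
The pairs $(\eta^N_x(0),v^N_x(0))$, $x\in\T_N^d$, are independent. For all $x$, $a$ and $|z|\le1/K$,
\[
\E|u^N_x(0)|\le K,\qquad \E e^{|v^N_x(0)|/K}\le K,\qquad
\E e^{z(\eta^N_{x,a}(0)-\E\eta^N_{x,a}(0))}\le e^{Klz^2}.
\]
\end{ass}

This covers Poisson data with bounded mean concentrations, and all deterministic data with $u^N(0)$ and $v^N(0)$ uniformly bounded.

\subsection{Poisson averages and the deterministic systems}
For $u\in\R_+^m$, let
\[
\Pi f(u,k)=\E f(X/l,k),
\]
where the $X_a$ are independent Poisson variables with means $lu_a$. We have $\partial_{u_a}\Pi f=\Pi\partial_af$ and $\E(X_a/l)^i\le C_i(1+u_a)^i$. So if $f$ is of class $\FF_j$, the derivatives of $\Pi f$ up to order $j$ satisfy polynomial bounds that are uniform in $l$. We extend $\Pi f$ to $u\in\R^m$, one variable at a time, by the reflection $h(-z)=6h(z)-8h(2z)+3h(3z)$. The extension is linear in $f$, is $C^2$, and satisfies bounds of the same form.

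For a probability $\nu$ on $\N^n$ we write $\nu[F]=\sum_k\nu(k)F(k)$. Let $\bu^N(0)=\E u^N(0)$, and let $\bn^N_x(0)$ be the law of $v_x^N(0)$.

\begin{ass}\label{ass:lim}
As $N\to\infty$, we have $l\to l_\infty\in[1,\infty]$ and $\Pi\lambda_r\to\Lambda_r$ pointwise. Moreover $\bu^N(0)\rightharpoonup u_0$ and, for each $k$, $\bn^N(0)(k)\rightharpoonup\nu_0(k)$, weakly in $L^2(\T^d)$.
\end{ass}

This only names the limit, since by compactness it always holds along a subsequence. Put $\bar R=\lim\Pi R$ and
\[
Q(u)F(k)=\sum_{r\in\RR_D}\Lambda_r(u,k)\,(F(k+\gamma_r')-F(k)).
\]
The limit system is
\begin{equation}\label{eq:lim}
\left\{\begin{aligned}
\partial_tu&=D\Delta u+\nu[\bar R(u,\cdot)],&u(0)&=u_0,\\
\partial_t\nu&=\nu Q(u),&\nu(0)&=\nu_0 .
\end{aligned}\right.
\end{equation}
The first equation is meant in the mild sense. The second means that $\nu(t,x)$ is the law at time $t$ of the Markov chain with generator $Q(u(\cdot,x))$ and initial law $\nu_0(x)$.

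If $l\to\infty$ and the $\lambda_r$ are fixed continuous functions, then $\Lambda_r=\lambda_r$. For bounded $l$ the averaging matters: the rate $u^2$ becomes $u^2+u/l$, whereas the mass-action rate $u(u-1/l)$ becomes $u^2$ for every $l$.

The \emph{lattice system} is \eqref{eq:lim} with $\Delta,\Lambda_r,\bar R$ replaced by $\Delta_N,\Pi\lambda_r,\Pi R$, and with initial data $(\bu^N(0),\bn^N(0))$. We denote its solution by $(\bu^N,\bn^N)$.

\begin{lemma}\label{lem:exist}
System \eqref{eq:lim} has a unique maximal solution on an interval $[0,T^*)$, with $u$ bounded on compact subintervals. The function $u$ is nonnegative, and continuous for $t>0$. If $T^*<\infty$, then $u$ is unbounded. The same holds for the lattice system.
\end{lemma}

The proof is in Appendix \ref{sec:app}.

\subsection{The main results}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:rate}, \ref{ass:init} and \ref{ass:lim} hold, and let $T<T^*$. The following convergences hold in probability.
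\begin{enumerate}[(i)]
\item For every $\alpha>0$ and every $F:\N^n\to\R$ of polynomial growth,
\[
\sup_{t\le T}\Big(\|u^N(t)-u(t)\|_{H^{-\alpha}}+\|F(v^N(t))-\nu(t)[F]\|_{H^{-\alpha}}\Big)\to0 .
\]
\item Suppose that $u_0$ is continuous and $\|\bu^N(0)-u_0\|_\infty\to0$. If $l/\log N\to\infty$, then
\[\sup_{t\le T}\|u^N(t)-u(t)\|_\infty\to0.\]
\item Suppose that $0\le\beta<2$, $u_0\in H^\beta$ and $\|\bu^N(0)-P_Nu_0\|_{H_N^\beta}\to0$. If $lN^{-2\beta}\to\infty$, then
\[\sup_{t\le T}\|u^N(t)-P_Nu(t)\|_{H_N^\beta}\to0.\]
\end{enumerate}
The conditions on $l$ in (ii) and (iii) are necessary, even for convergence at a single time $t\in(0,T]$ at which $u(t)\not\equiv0$.
\end{theorem}

In general $\nu$ cannot be replaced by its mean. For instance, suppose that the only reaction produces an abundant molecule with $\lambda(u,k)=k(k-1)$. The configuration $v^N\equiv1$ and the configuration alternating between $0$ and $2$ have the same weak limit, but their reaction terms are $0$ and $1$.

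For affine rates the equation for the mean is closed. In that case we can also dispense with polynomial growth in $u$.

\begin{coro}\label{cor}
Let $m=n=1$ and $l\to\infty$. Let $\lambda_r(u,k)=a_r(u)k+b_r(u)$, with $a_r,b_r\ge0$ locally Lipschitz. Suppose that $u^N(0)$ and $v^N(0)$ are bounded by a constant and that, in probability, $u^N(0)\to u_0\in C(\T^d)$ uniformly and $v^N(0)\to v_0$ in $H^{-\alpha}$, where $\alpha>0$ and $u_0,v_0$ are deterministic. Let $(u,v)$ be a bounded solution on $[0,T]$ of
\begin{equation}\label{eq:DH}
\partial_tu=D\Delta u+\sum_{r\in\RR_C}\gamma_r\lambda_r(u,v),\qquad
\partial_tv=\sum_{r\in\RR_D}\gamma'_r\lambda_r(u,v),
\end{equation}
with these data and with $u\not\equiv0$. Then, in probability and uniformly on $[0,T]$:
\begin{enumerate}[(i)]
\item $(u^N,v^N)\to(u,v)$ in $L^\infty\times H^{-\alpha}$ if and only if $l/\log N\to\infty$;
\item if $0<\beta<2$, $u_0\in H^\beta$ and $\|u^N(0)-P_Nu_0\|_{H^\beta_N}\to0$, the convergence holds in $(L^\infty\cap H_N^\beta)\times H^{-\alpha}$ if and only if $lN^{-2\beta}\to\infty$.
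\end{enumerate}
The conditions remain sufficient when $u\equiv0$.
\end{coro}

The confining assumption of \cite{DH} provides a bounded solution for every $T$, so the corollary contains the main theorem of that paper.

Theorem \ref{thm:main} is deduced from an estimate in which nothing is assumed to converge. Let
\[
\rho=N^{-\min(d,4)/2}.
\]

\begin{theorem}\label{thm:rate}
Let Assumptions \ref{ass:rate} and \ref{ass:init} hold, with rates of class $\FF_j$, where $j\in\{1,2\}$. Suppose that $\|\bu^N(t)\|_\infty\le M$ on $[0,T]$. Let $F$ have polynomial growth, let $(f_x)_{x\in\T_N^d}$ be of class $\FF_j$, and let $0\le\beta<2$. There is a constant $C$ such that the following holds with
\[
\varepsilon_N=(\log N)^C\rho^{j/2}.
\]
For every $\kappa>0$ there are $C_\kappa$ and $N_\kappa$, independent of $l$, such that for $N\ge N_\kappa$, every deterministic $\varphi$ with $\|\varphi\|_\infty\le1$ and every $t_0\in(0,T]$, with probability at least $1-N^{-\kappa}$,
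\begin{gather}
\sup_{t\le T}\|u^N-\bu^N\|_\infty\le C_\kappa\Big(\sqrt{\frac{\log N}l}+\frac{\log N}l\Big)+\varepsilon_N,\label{eq:a}\\
\sup_{t\le T}\|u^N-\bu^N\|_{H_N^\beta}\le C_\kappa N^\beta l^{-1/2}+\varepsilon_N^{1-\beta/2},\label{eq:b}\\
\sup_{t\le T}\Big(|\langle u^N-\bu^N,\varphi\rangle|+|\langle F(v^N)-\bn^N[F],\varphi\rangle|\Big)\le\varepsilon_N,\label{eq:c}\\
\big|\big\langle f(u^N,v^N)-\bn^N[\Pi f(\bu^N,\cdot)],\varphi\big\rangle\big|\le\varepsilon_N(1+t_0^{-d/4})\quad\text{at time }t_0.\label{eq:d}
\end{gather}
\end{theorem}

Proposition \ref{prop:lower} gives lower bounds for the terms in $l$. Remark \ref{rem:sharp} shows that $\rho$ is optimal in \eqref{eq:a} for $j=2$, and that Theorem \ref{thm:main}(iii) fails for $\beta=2$.

\subsection{A stopping argument}\label{sec:stop}
Until the end of Section \ref{sec:proofrate} we work under the hypotheses of Theorem \ref{thm:rate} and omit the superscript $N$. Constants $C$ may depend on the data and on the families of test functions in use, but not on $N$, $l$ or $\kappa$. The letter $L$ stands for any factor $(\log N)^C$. Both may change from line to line, and $N$ is always large. We put $q=\log N$ and $\omega=\rho^{j/2-1}\ge1$, so that $\omega\rho\le N^{-1/4}$.

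\emph{The heat kernel.} For a function $g$ on $\T_N^d$, let $|g|_1,|g|_2,|g|_\infty$ be its norms for the counting measure, and let $*$ be convolution for that measure. Set $\nabla g(y)=(N(g(y')-g(y)))_{y'\sim y}$, with the Euclidean norm. The semigroup $S_t=e^{tD\Delta_N}$ acts on coordinate $a$ by convolution with a probability $p_t^a$. With
\[
\theta(t)=(1+N^2t)^{-d/2},\qquad\chi(t)=N(1+N^2t)^{-1/2},
\]
we have, for $t\le T$,
\begin{equation}\label{eq:heat}
|p^a_t|_\infty+|p_t^a|_2^2\le C\theta(t),\qquad|\nabla p^a_t|_1\le C\chi(t),\qquad|\nabla p^a_t|_2\le C\chi(t)\sqrt{\theta(t)} .
\end{equation}
The first bound follows from Fourier series. For the second, $p_t^a$ is a product of periodised kernels on $\Z$. These are unimodal, so their total variation is twice their maximum. The third follows from $p^a_t=p^a_{t/2}*p^a_{t/2}$. Direct integration gives
\begin{equation}\label{eq:int}
\int_0^T\sqrt\theta\le L\rho,\qquad\int_0^T\theta\le\frac CN,\qquad\int_0^T\chi^2\le L,\qquad\int_0^T\chi\sqrt\theta\le\frac C{\sqrt N}.
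\end{equation}
We also use the energy identity
\begin{equation}\label{eq:energy}
D_a\int_0^t|\nabla(p^a_s*g)|_2^2\,ds=|g|_2^2-|p_t^a*g|_2^2 .
\end{equation}

\emph{Moments.} Let $\|X\|_*=(\E|X|^q)^{1/q}$. This norm is convenient because
\begin{equation}\label{eq:star}
\Big\|\max_{i\le N^c}|X_i|\Big\|_*\le e^c\max_i\|X_i\|_*,\qquad\P\big(|X|>e^\kappa\|X\|_*\big)\le N^{-\kappa}.
\end{equation}
Let $\MM$ be a martingale started at $0$, with jumps at most $J$ and predictable bracket at most $\sigma^2$. Bernstein's inequality \cite[Lemma 2.1]{vdG} states that $\P(\sup|\MM|\ge z)\le2\exp(-z^2/(2\sigma^2+2Jz))$. Hence
\begin{equation}\label{eq:bern}
\big\|\sup|\MM|\big\|_*\le C(\sqrt q\,\sigma+qJ).
\end{equation}
For independent centred variables $X_x$, the Marcinkiewicz--Zygmund inequality gives
\begin{equation}\label{eq:MZ}
\Big\|\sum_xg_xX_x\Big\|_*\le C\sqrt q\,|g|_2\max_x\|X_x\|_* .
\end{equation}

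\emph{The stopping time.} Define
\[
w(t)=S_t\bu(0)+\int_0^tS_{t-s}R(u(s),v(s))\,ds,\qquad Y=u-w,\qquad e(t)=\|w(t)-\bu(t)\|_\infty .
\]
Then $Y(t)-\int_0^tD\Delta_NY\,ds$ is a local martingale with the same jumps as $u$. Let $b=\sqrt{q/l}+q/l$, and let $\Gamma\ge1$ be a constant, to be chosen in terms of $\kappa$. With $\inf\emptyset=\infty$, set
\[
\tau=\inf\big\{t\le T:\ \|Y(t)\|_\infty>\Gamma b\ \text{ or }\ \|v(t)\|_\infty>q^2\ \text{ or }\ e(t)>N^{-1/5}\big\}.
\]
We take $N$ so large that $\Gamma\le q$. For $t<\tau$ we then have
\begin{equation}\label{eq:apriori}
\|w\|_\infty\le M+1,\qquad\|Y\|_\infty\le Ll^{-1/2},\qquad\|u\|_\infty\le U:=M+1+\Gamma b\le L,
\end{equation}
and every $\lambda_r(u_x,v_x)$ is at most $L$. In particular there are finitely many jumps up to time $T\wedge\tau$.

\section{Jumps of the continuous scale}\label{sec:Y}

This section estimates $Y$. We begin with its spatial averages.

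\begin{lemma}\label{lem:Y}
For every deterministic $g$,
\[
\Big\|\sup_{t\le T\wedge\tau}\|g*Y(t)\|_\infty\Big\|_*\le Ll^{-1/2}|g|_2,\qquad
\Big\|\sup_{t\le T\wedge\tau}\|Y(t)\|_\infty\Big\|_*\le C\Big(\sqrt{\frac{Uq}l}+\frac ql\Big).
\]
\end{lemma}

\begin{proof}
Fix $a$, $x$ and $t\le T$, and put $h_s=p^a_{t-s}*g$. The process $(h_s*Y_a(s))(x)$, stopped at $t\wedge\tau$, is a martingale. By the exponential bound in Assumption \ref{ass:init}, its initial value has $\|\cdot\|_*$-norm at most $C(\sqrt{q/l}\,|g|_2+q|g|_\infty/l)$. Its jumps are at most $C|g|_\infty/l$. By \eqref{eq:energy}, its bracket is at most
\[
\frac1l\int_0^t\big(D_aU|\nabla h_s|_2^2+L|h_s|_2^2\big)\,ds\le\frac Ul|g|_2^2+\frac Ll\int_0^t|h_s|_2^2\,ds .
\]
This is at most $L|g|_2^2/l$ in general, and at most $(U+L/N)/l\le2U/l$ when $g=\delta_0$. By \eqref{eq:bern}, the supremum of this martingale satisfies the announced bounds.

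Take a regular grid $(t_i)$ of $[0,T]$ with mesh at most $N^{-2}$ and at most $CN^2$ points. For $s\in[t_{i-1},t_i]$,
\begin{equation}\label{eq:grid}
Y(s)=S_{t_i-s}^{-1}\big(S_{t_i-s}Y(s)\big).
\end{equation}
The operator $S_{t_i-s}^{-1}$ commutes with convolutions and has norm at most $\exp(4d\max_aD_a)$ on every $L^p$. Taking the maximum over $i,a,x$ with \eqref{eq:star} ends the proof.
\end{proof}

A union bound of this kind would lose a logarithm in $H_N^\beta$. The next identity avoids that loss, and it will also give the lower bound.

\begin{lemma}\label{lem:L2}
Let $g$ be deterministic with $|g|_1\le C$. Fix $a$ and $t\le T$, and put $h_s=p_{t-s}^a*g$. For $s\le t\wedge\tau$,
\[
\|h_s*Y_a(s)\|_{L^2}^2=\|h_0*Y_a(0)\|_{L^2}^2+\frac{D_a}l\int_0^s\|u_a(\sigma)\|_{L^1}|\nabla h_\sigma|_2^2\,d\sigma+Z_s,
\]
where $\|\sup_{s\le t\wedge\tau}|Z_s|\|_*\le LN^{-1/2}l^{-1}$.
\end{lemma}

\begin{proof}
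The process $X_s=h_s*Y_a(s)$ is a martingale. So the drift of $\|X_s\|_{L^2}^2$ is the sum, over all transitions, of the rate times $\|J\|_{L^2}^2$, where $J$ is the jump of $X$.

A move from $y$ to $y'$ has rate $D_aN^2lu_{y,a}$ and jump $J=l^{-1}(h_s(\cdot-y')-h_s(\cdot-y))$. Summing over moves gives exactly the integral in the statement. A reaction at $y$ has jump $J=l^{-1}\gamma_{r,a}h_s(\cdot-y)$. So reactions contribute at most $Ll^{-1}\int_0^T\theta\le L/(lN)$.

It remains to bound the martingale part of $\|X_s\|^2_{L^2}$. By \eqref{eq:apriori}, its jumps are at most
\[
N^{-d}|J|_1\big(2\|X_{s-}\|_\infty+|J|_\infty\big)\le LN^{-d}l^{-1/2}|J|_1 .
\]
Moves have $|J|_1\le C\chi(t-s)/(lN)$ and total rate at most $LlN^{d+2}$. Reactions have $|J|_1\le C/l$ and total rate at most $LlN^d$. Hence the bracket is at most $LN^{-d}l^{-2}$, and the jumps are at most $LN^{-d}l^{-3/2}$. We conclude with \eqref{eq:bern}.
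\end{proof}

\section{Local equilibrium}\label{sec:le}

When $l$ is small, $u_x$ is not close to $w_x$. This section shows that a function of $u_x$ can still be replaced, on average, by its Poisson average at $w_x$.

\subsection{Molecules without reactions}
Fix a site $x$. Let $\tilde\eta$ be the system of independent random walks, without reactions, started from a configuration $\eta$. Put
\[
\Phi^f_\sigma(\eta,k)=\E f(\tilde\eta_x(\sigma)/l,k).
\]
We denote by $\delta_{y,a}$ one molecule of type $a$ at $y$.

\begin{lemma}\label{lem:free}
We have
\begin{equation}\label{eq:add}
\Phi_\sigma^f(\eta+\delta_{y,a},k)-\Phi^f_\sigma(\eta,k)=l^{-1}p_\sigma^a(x-y)\,\Phi_\sigma^{\partial_af}(\eta,k).
\end{equation}
Suppose that $\|\eta/l\|_\infty+|k|\le L$ and $\sigma\le T$. If $f$ is of class $\FF_0$, then $|\Phi^f_\sigma(\eta,k)|\le L$. If $f$ is of class $\FF_1$, then
\begin{equation}\label{eq:poisson}
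\big|\Phi^f_\sigma(\eta,k)-\Pi f\big(S_\sigma(\eta/l)(x),k\big)\big|\le L\sqrt{\theta(\sigma)} .
\end{equation}
\end{lemma}

\begin{proof}
The additional molecule is at $x$ with probability $p^a_\sigma(x-y)$, independently of the others. This gives \eqref{eq:add}.

The variable $X_a=\tilde\eta_{x,a}(\sigma)$ is a sum of independent Bernoulli variables. Their parameters $\pi_i$ are at most $C\theta(\sigma)$, and their sum is $(S_\sigma\eta)_a(x)\le lL$. So each fixed moment of $X/l$ is at most $L$, which bounds $\Phi^f_\sigma$.

For \eqref{eq:poisson} we use the classical coupling proof of Le Cam's approximation \cite{LC}. Couple each Bernoulli variable monotonically with a Poisson variable of the same mean. Their difference is centred, and its second moment is at most $(\pi_i-1+e^{-\pi_i})+\pi_i^2\le2\pi_i^2$. Summing gives a Poisson vector $X'$ with the same mean as $X$ and with $\E|X-X'|^2\le lL\theta(\sigma)$. Finally,
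\[
|f(X/l,k)-f(X'/l,k)|\le C\big(1+|X|/l+|X'|/l+|k|\big)^C\,|X-X'|/l,
\]
and the Cauchy--Schwarz inequality concludes.
\end{proof}

\subsection{Replacement by the Poisson average}
For a deterministic family $(f_x)$ and a deterministic weight $g$, put
\[
\Psi_t^x=f_x(u_x(t),v_x(t))-\Pi f_x(w_x(t),v_x(t)),
\]
\[
\Theta=|g|_2+\rho|g|_1,\qquad\Theta_t=\Theta+\sqrt{\theta(t)}\,|g|_1 .
\]
By \eqref{eq:int}, we have $\int_0^T\Theta_t\,dt\le L\Theta$.

\begin{theorem}\label{thm:le}
If $(f_x)$ is of class $\FF_j$, then for every $t\le T$,
\[
\Big\|\ind_{t<\tau}\sum_xg_x\Psi^x_t\Big\|_*\le L\omega\Theta_t .
\]
\end{theorem}

\begin{proof}
We first assume that the family is of class $\FF_2$, and prove the bound $L\Theta_t$.

\emph{Step 1: an interpolation.} Fix $x$ and write $f=f_x$. For $s\le t$, let
\[
\zeta_s=(S_{t-s}w(s))(x),\qquad\psi_s(\eta,k)=\Phi^f_{t-s}(\eta,k)-\Pi f(\zeta_s,k).
\]
Then $\psi_t(\eta(t),v_x(t))=\Psi_t^x$. The definition of $w$ gives $\dot\zeta_s=(S_{t-s}R(u(s),v(s)))(x)$, which is bounded by $L$ before $\tau$. Put
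\[
\Xi_s=\sqrt{\theta(t-s)}+\|S_{t-s}Y(s)\|_\infty .
\]
Lemma \ref{lem:Y}, applied with the kernels $p^a_{t-s}$, gives
\begin{equation}\label{eq:Xi}
\|\ind_{s<\tau}\Xi_s\|_*\le L\sqrt{\theta(t-s)} .
\end{equation}

Let $s<\tau$, and let $(\eta,k)$ differ from $(\eta(s),v_x(s))$ by a bounded number of molecules. Then
\[
S_{t-s}(\eta/l)(x)-\zeta_s=(S_{t-s}Y(s))(x)+O(\theta(t-s)).
\]
We apply \eqref{eq:poisson} to $f$ and to $\partial_af$, and use the bounds on the first two derivatives of $\Pi f$. This gives
\begin{equation}\label{eq:small}
|\psi_s(\eta,k)|+\big|\Phi_{t-s}^{\partial_af}(\eta,k)-\partial_{u_a}\Pi f(\zeta_s,k)\big|\le L\Xi_s .
\end{equation}

\emph{Step 2: the drift.} We apply Dynkin's formula to $\psi_s(\eta(s),v_x(s))$ up to time $t\wedge\tau$. The moves cancel the time derivative of $\Phi^f_{t-s}$.

Consider a reaction $r$ at $y$, and first change $\eta$ only. We add or remove molecules one at a time, and use \eqref{eq:add} for both $f$ and $\partial_af$. The increment is
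\[
l^{-1}\sum_a\gamma_{r,a}\,p_{t-s}^a(x-y)\Big(\Phi_{t-s}^{\partial_af}(\eta(s),v_x(s))+O(L\theta(t-s))\Big).
\]
Multiplying by the rates and summing over $r$ and $y$, we obtain
\[
\sum_a\dot\zeta_{s,a}\,\Phi_{t-s}^{\partial_af}(\eta(s),v_x(s))+O(L\theta(t-s)).
\]
The motion of $\zeta_s$ contributes $-\sum_a\dot\zeta_{s,a}\,\partial_{u_a}\Pi f(\zeta_s,v_x(s))$. By \eqref{eq:small}, these two contributions add up to $O(L\Xi_s)$.

It remains to change $v_x$, which only slow reactions at $x$ do. Their rates are at most $L$, and $\psi_s$ is $O(L\Xi_s)$ before and after the change, by \eqref{eq:small}.

The whole drift is therefore $O(L\Xi_s)$, and the initial value is $O(L\Xi_0)$. Let $\MM^{x,t}$ be the martingale in Dynkin's formula, stopped at $t\wedge\tau$. By \eqref{eq:Xi}, \eqref{eq:int} and Minkowski's inequality, we have on $\{t<\tau\}$
\begin{equation}\label{eq:dec}
\Psi_t^x=\MM_t^{x,t}+Z^{x,t},\qquad\|\ind_{t<\tau}Z^{x,t}\|_*\le L\big(\rho+\sqrt{\theta(t)}\big).
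\end{equation}

\emph{Step 3: the martingale.} By \eqref{eq:add} and Lemma \ref{lem:free}, the transitions at a site $y$ act on $\MM^{x,t}$ as follows:
\begin{equation}\label{eq:jumps}
\begin{array}{l|l|l}
\text{transition}&\text{jump at most}&\text{rate at most}\\\hline
\text{move of type }a&L(lN)^{-1}|\nabla p^a_{t-s}|(x-y)&LlN^2\\
r\in\RR_C&Ll^{-1}\sum_ap^a_{t-s}(x-y)&Ll\\
r\in\RR_D&Ll^{-1}\sum_ap^a_{t-s}(x-y)+L\ind_{y=x}&L
\end{array}
\end{equation}
So $\sum_xg_x\MM^{x,t}$ has jumps at most $L|g|_\infty$. By Young's inequality, its bracket is at most
\[
L|g|_2^2\int_0^t\big(1+\chi(t-s)^2\big)\,ds\le L|g|_2^2 .
\]
Now \eqref{eq:bern} and \eqref{eq:dec} give the bound $L\Theta_t$.

\emph{Step 4: families of class $\FF_1$.} Let $\delta=\sqrt\rho$ and $I=\lceil\delta l\rceil$. Let $f^\delta(u,k)$ be the average of $f(u+i/l,k)$ over $i\in\{0,\dots,I-1\}^m$. Since $(I-1)/l\le\delta$, the family $(f-f^\delta)/\delta$ is of class $\FF_0$. By telescoping, a second difference of $f^\delta$ is at most $2l/I\le2/\delta$ times a bound for the first differences of $f$. So $\delta f^\delta$ is of class $\FF_2$. The previous steps give the bound $L(\delta^{-1}\Theta_t+\delta|g|_1)\le L\rho^{-1/2}\Theta_t$.
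\end{proof}

The same decomposition controls time averages at a single site. We need this to bound the growth of the rare species.

\begin{lemma}\label{lem:time}
There is a constant $C_0$ such that
\[
\Big\|\max_x\Big(\int_0^{T\wedge\tau}G(u_x(t))\,dt-C_0\Big)_+\Big\|_*\le LN^{-1/2}.
\]
\end{lemma}

\begin{proof}
Take $f=G$, which is of class $\FF_2$, and fix $x$ and $t_1\le T$. We integrate \eqref{eq:dec} over $t\in[0,t_1]$. The terms $Z^{x,t}$ contribute at most $L\rho\le LN^{-1/2}$.

The jumps of the martingale $s\mapsto\int_0^{t_1}\MM_{s}^{x,t}\,dt$ are bounded by the time integrals of the bounds in \eqref{eq:jumps}. The term $\ind_{y=x}$ is absent, because $G$ does not depend on $k$. These jumps are thus at most $L\int_0^T\theta\le L/N$. By Minkowski's inequality and \eqref{eq:heat}, the bracket is at most
\[
L\Big(\int_0^T\chi\sqrt\theta\Big)^2+L\Big(\int_0^T\sqrt\theta\Big)^2\le\frac LN .
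\]
Hence $\|\ind_{t_1<\tau}\int_0^{t_1}\Psi^x_t\,dt\|_*\le LN^{-1/2}$.

Before $\tau$ we have $|\Pi G(w_x)|\le C$ and $G(u_x)\le L$. It therefore suffices to take the maximum over $x$ and over $t_1\in N^{-1}\N\cap[0,T]$.
\end{proof}

\section{Concentration of the discrete scale}\label{sec:v}

We now compare $v$ with the laws $\bn$, and deduce that $w$ is close to $\bu$. Let $(f_x)$ be of class $\FF_j$, and let $(F_x)$ be deterministic functions on $\N^n$ with a common polynomial bound. Define
\begin{align*}
A_t(g,f)&=\sum_xg_x\big(f_x(u_x(t),v_x(t))-\Pi f_x(\bu_x(t),v_x(t))\big),\\
B_t(g,F)&=\sum_xg_x\big(F_x(v_x(t))-\bn_x(t)[F_x]\big),
\end{align*}
and $\EE(t)=\|\ind_{t<\tau}e(t)\|_*$. In the next lemma the factor in front of $\EE$ is a constant and not a power of $\log N$. This is what allows us to use Gr\"onwall's inequality.

\begin{lemma}\label{lem:AB}
For $t\le T$,
\begin{align*}
\|\ind_{t<\tau}A_t(g,f)\|_*&\le L\omega\Theta_t+C|g|_1\Big(\EE(t)+\int_0^t\EE\Big),\\
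\|\ind_{t<\tau}B_t(g,F)\|_*&\le L\omega\Theta+C|g|_1\int_0^t\EE .
\end{align*}
\end{lemma}

\begin{proof}
On $[-M-1,M+1]^m$, the Lipschitz constant of $\Pi f_x(\cdot,k)$ is at most $W(k)=C(1+|k|)^C$. Theorem \ref{thm:le} therefore gives
\begin{equation}\label{eq:A}
\|\ind_{t<\tau}A_t(g,f)\|_*\le L\omega\Theta_t+\Big\|\ind_{t<\tau}\,e(t)\sum_x|g_x|W(v_x(t))\Big\|_* .
\end{equation}

Let $V$ be the chain that jumps by $\gamma'_r$ at rate $\Pi\lambda_r(\bu_x(s),\cdot)$, for $r\in\RR_D$, and put $\phi_x(s,k)=\E[F_x(V_t)\mid V_s=k]$. By Lemma \ref{lem:chain}, $\phi_x$ satisfies a uniform polynomial bound in $k$. Hence the functions
\[
f^s_x(u,k)=\sum_{r\in\RR_D}\lambda_r(u,k)\big(\phi_x(s,k+\gamma_r')-\phi_x(s,k)\big)
\]
form a family of class $\FF_j$. The backward equation reads $\partial_s\phi_x(s,k)=-\Pi f_x^s(\bu_x(s),k)$. So Dynkin's formula gives, on $\{t<\tau\}$,
\[
B_t(g,F)=\sum_xg_x\big(\phi_x(0,v_x(0))-\E\phi_x(0,v_x(0))\big)+\MM_t+\int_0^tA_s(g,f^s)\,ds .
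\]
The martingale $\MM$, stopped at $\tau$, has jumps at most $L|g|_\infty$ and bracket at most $L|g|_2^2$. By \eqref{eq:MZ}, Assumption \ref{ass:init} and \eqref{eq:bern},
\begin{equation}\label{eq:B}
\|\ind_{t<\tau}B_t(g,F)\|_*\le L|g|_2+\int_0^t\|\ind_{s<\tau}A_s(g,f^s)\|_*\,ds .
\end{equation}

We use these two inequalities twice. First we bound $W(v_x)$ by $L$ in \eqref{eq:A}. Then \eqref{eq:B} gives, for every admissible $F$,
\begin{equation}\label{eq:crude}
\|\ind_{t<\tau}B_t(g,F)\|_*\le L\omega\Theta+L|g|_1\int_0^t\EE .
\end{equation}
Next, we have $\bn_x(t)[W]\le C$ by Lemma \ref{lem:chain}, and $e(t)\le N^{-1/5}$ for $t<\tau$. Hence
\[
e(t)\sum_x|g_x|W(v_x(t))\le C|g|_1e(t)+N^{-1/5}\,|B_t(|g|,W)| .
\]
We insert this in \eqref{eq:A}, and use \eqref{eq:crude} together with $LN^{-1/5}\le1$. This proves the bound on $A$. The bound on $B$ then follows from \eqref{eq:B}.
\end{proof}

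\begin{theorem}\label{thm:e}
We have $\|\sup_{t\le T\wedge\tau}e(t)\|_*\le L\omega\rho$. Consequently, for $t\le T$,
\begin{equation}\label{eq:ABfinal}
\|\ind_{t<\tau}A_t(g,f)\|_*\le L\omega\Theta_t,\qquad\|\ind_{t<\tau}B_t(g,F)\|_*\le L\omega\Theta .
\end{equation}
\end{theorem}

\begin{proof}
Fix $a$, $x$ and $t$. Put $g^s=p_{t-s}^a(x-\cdot)$ and $F^s_y=\Pi R_a(\bu_y(s),\cdot)$. The mild formulas for $w$ and $\bu$ give
\[
(w-\bu)_a(t,x)=\int_0^t\big(A_s(g^s,R_a)+B_s(g^s,F^s)\big)\,ds .
\]
Here $|g^s|_1=1$ and $|g^s|_2\le C\sqrt{\theta(t-s)}$. By Lemma \ref{lem:AB}, \eqref{eq:int} and \eqref{eq:star},
\[
\EE(t)\le L\omega\rho+C\int_0^t\EE .
\]
Gr\"onwall's inequality gives $\EE(t)\le L\omega\rho$, and \eqref{eq:ABfinal} follows from Lemma \ref{lem:AB}.

The time derivative of $w-\bu$ is bounded by $CN^2$ before $\tau$, and $e(0)=0$. So the supremum of $e$ on $[0,T\wedge\tau]$ exceeds the maximum of $\ind_{t<\tau}e(t)$ on a grid of mesh $N^{-4}$ by at most $CN^{-2}\le C\rho$. We conclude with \eqref{eq:star}.
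\end{proof}

\section{Convergence}\label{sec:conv}

We first remove the stopping time. We then pass to the limit in the lattice system, and finally prove that the density conditions are necessary.

\subsection{Comparison with the lattice system}\label{sec:proofrate}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Call an event \emph{typical} if its complement has probability $O(N^{-\kappa-1})$. We use finitely many typical events, so their intersection has probability at least $1-N^{-\kappa}$ for large $N$.

\emph{The event $\{\tau=\infty\}$ is typical.} Since $q/l\le b$, we have $\sqrt{Uq/l}\le(\sqrt{M+1}+\sqrt\Gamma)\,b$. By Lemma \ref{lem:Y} and \eqref{eq:star}, typically
\[
\sup_{t\le T\wedge\tau}\|Y(t)\|_\infty\le Ce^{\kappa+1}\sqrt\Gamma\,b .
\]
We fix $\Gamma$ so that the right-hand side is at most $\Gamma b/2$. By Theorem \ref{thm:e}, typically
\[
\sup_{t\le T\wedge\tau}e(t)\le L\omega\rho\le\tfrac12N^{-1/5}.
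\]
Put $z_x(t)=K^{-1}\exp(-K\int_0^tG(u_x(s))\,ds)$. By \eqref{eq:lyap} and Lemma \ref{lem:chain}(a), the process $\exp(z_x(t)(1+|v_x(t)|))$, stopped at $\tau$, is a supermartingale. Its initial mean is at most $eK$. So typically it stays below $N^{\kappa+d+1}$ for all $x$. By Lemma \ref{lem:time}, typically all the $z_x$ stay above a positive constant. Hence
\[
\sup_{t\le T\wedge\tau}\|v(t)\|_\infty\le C(\kappa+d+1)\,q\le q^2/2 .
\]
If $\tau\le T$, then by right-continuity one of the three quantities defining $\tau$ is at least its threshold at time $\tau$. This has just been excluded on a typical event.

\emph{The supremum norm.} On this event, \eqref{eq:a} follows from $u-\bu=Y+(w-\bu)$.

\emph{The Sobolev norms.} By Assumption \ref{ass:init}, the independent variables $lY_{x,a}(0)^2$, $x\in\T_N^d$, have mean at most $C$ and $\|\cdot\|_*$-norm at most $L$. So \eqref{eq:MZ} shows that typically $\|Y(0)\|_{L^2}^2\le C/l$.

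Let $\Sigma=\sup_{t\le T}\|Y(t)\|_{L^2}$, so that $\|u_a\|_{L^1}\le M+1+\Sigma$. We apply Lemma \ref{lem:L2} with $g=\delta_0$ at all the times $t_i$ of \eqref{eq:grid}, and use \eqref{eq:energy}. Typically $\Sigma^2\le C(1+\Sigma)/l$. This gives first $\Sigma\le C$, and then $\Sigma\le Cl^{-1/2}$. Since $\Delta_N$ has norm at most $4dN^2$,
\begin{equation}\label{eq:Ybeta}
\sup_{t\le T}\|Y(t)\|_{H^\beta_N}\le CN^\beta l^{-1/2},\qquad0\le\beta\le2 .
\end{equation}
The operator $(1-\Delta_N)S_\sigma$ has norm at most $C\chi(\sigma)^2$ on $L^2$. The reaction terms of $w$ and $\bu$ are bounded by $L$, so \eqref{eq:int} gives $\|w-\bu\|_{H_N^2}\le L$. By interpolation,
\begin{equation}\label{eq:wbeta}
\sup_{t\le T}\|w(t)-\bu(t)\|_{H_N^\beta}\le L(\omega\rho)^{1-\beta/2}.
\end{equation}
This proves \eqref{eq:b}.

\emph{Test functions.} Take $g=N^{-d}P_N\varphi$. Then $\Theta\le2\rho$ and $\Theta_{t_0}\le\rho(2+t_0^{-d/4})$. The quantity in \eqref{eq:d} is $A_{t_0}(g,f)+B_{t_0}(g,\Pi f(\bu(t_0),\cdot))$, so \eqref{eq:d} follows from \eqref{eq:ABfinal}. The first term of \eqref{eq:c} is bounded by Lemma \ref{lem:Y} and the bound on $e$.

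The second term of \eqref{eq:c} is $|B_t(g,F)|$, and \eqref{eq:ABfinal} bounds it on a grid of mesh $N^{-d}$. In each interval of this grid, the number of slow reactions before $\tau$ is dominated by a Poisson variable of mean $L$. So typically all these numbers are at most $L$. Each such reaction changes $B_t$ by at most $LN^{-d}$, and $t\mapsto\bn_x(t)[F]$ is uniformly Lipschitz. Thus $B_t$ varies by at most $LN^{-d}$ in each interval, which proves \eqref{eq:c}.
\end{proof}

\subsection{Convergence of the lattice system}
We restore the superscript $N$, and $(u,\nu)$ is again the solution of \eqref{eq:lim}.

\begin{prop}\label{prop:det}
Under the hypotheses of Theorem \ref{thm:main}, the functions $\bu^N$ exist and are uniformly bounded on $[0,T]$ for large $N$. For each $t\in(0,T]$ we have $\|\bu^N(t)-u(t)\|_\infty\to0$. Statements (i), (ii) and (iii) of that theorem hold for $(\bu^N,\bn^N[F])$ in place of $(u^N,F(v^N))$, without the conditions on $l$.
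\end{prop}

\begin{proof}
The eigenvalue of $-\Delta_N$ at a frequency $\xi\in\Z^d\cap(-N/2,N/2]^d$ is at least $c|\xi|^2$. For fixed $\xi$, it converges to the eigenvalue of $-\Delta$. So, if step functions $h^N$ are uniformly bounded and converge weakly to $h$, dominated convergence in the Fourier series gives
\begin{equation}\label{eq:smooth}
\sup_{\epsilon\le\sigma\le T}\|S_\sigma h^N-e^{\sigma D\Delta}h\|_\infty\to0\qquad\text{for every }\epsilon>0 .
\end{equation}

Let $H^N_s$ and $H_s$ be the reaction terms of the lattice system and of \eqref{eq:lim}. Put
\[
J^N(t)=\int_0^tS_{t-s}H_s^N\,ds,\qquad J(t)=\int_0^te^{(t-s)D\Delta}H_s\,ds .
\]
We work up to the first time at which $\|\bu^N\|_\infty$ reaches $M=K+1+\sup_{t\le T}\|J(t)\|_\infty$.

For $x\in\T_N^d$, let $\tilde\nu^N_x(s)$ be the law of the chain with generator $Q(u(\cdot,x))$ started from $\bn_x^N(0)$. Set $\tilde H^N_s(x)=\tilde\nu_x^N(s)[\bar R(u(s,x),\cdot)]$. By Lemma \ref{lem:chain}, the corresponding expectation from a fixed initial state $k$ is continuous in $x$ for $s>0$, and polynomially bounded in $k$. Assumptions \ref{ass:init} and \ref{ass:lim} then give $\tilde H^N_s\rightharpoonup H_s$ and $\tilde\nu^N(s)[F]\rightharpoonup\nu(s)[F]$, with uniform bounds. By \eqref{eq:smooth} and dominated convergence,
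\[
\sup_{t\le T}\Big\|\int_0^tS_{t-s}\tilde H_s^N\,ds-J(t)\Big\|_\infty\to0 .
\]

The functions $\Pi\lambda_r(\cdot,k)$ are equi-Lipschitz on $[0,M]^m$ and polynomially bounded in $k$. So $|\Pi\lambda_r-\Lambda_r|\le o(1)(1+|k|)^C$ on that set. With $\delta_N(s)=\|\bu^N(s)-u(s)\|_\infty$, Lemma \ref{lem:chain}(c) gives
\[
\|H_s^N-\tilde H_s^N\|_\infty\le C\Big(\delta_N(s)+\int_0^s\delta_N\Big)+o(1).
\]
Moreover,
\[
\delta_N(s)\le\|J^N(s)-J(s)\|_\infty+\|S_s\bu^N(0)-e^{sD\Delta}u_0\|_\infty .
\]
The last term is bounded, and tends to $0$ for each $s>0$ by \eqref{eq:smooth}. Gr\"onwall's inequality gives $\sup_t\|J^N-J\|_\infty\to0$. So the level $M$ is not reached for large $N$, and $\delta_N(t)\to0$ for $t>0$.

Lemma \ref{lem:chain}(c) now gives $\bn^N(t)[F]\rightharpoonup\nu(t)[F]$. These functions are uniformly Lipschitz in $t$, so each Fourier coefficient converges uniformly in $t$. The same is true of the Fourier coefficients of $\bu^N=S_t\bu^N(0)+J^N$. On bounded sets of $L^2$, this implies uniform convergence in $H^{-\alpha}$, which is (i).

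For (ii) and (iii), the terms $S_t\bu^N(0)$ converge in the required norm, uniformly in $t$. This is clear when $\bu^N(0)=P_Nu_0$ and $u_0$ is a trigonometric polynomial. The general case follows by density, because the semigroups are contractions and $\|P_Nh\|_{H^\beta_N}\le\|h\|_{H^\beta}$. To see the last inequality, regard $\Delta_N$ as a difference operator on $L^2(\T^d)$. It commutes with $P_N$, and $0\le-\Delta_N\le-\Delta$ as Fourier multipliers.

This proves (ii). For (iii), take $\beta<\beta'<2$. Both $J^N$ and $P_NJ$ are bounded in $H_N^{\beta'}$ by parabolic smoothing. Their difference tends to $0$ in $L^2$, and hence in $H_N^\beta$ by interpolation.
\end{proof}

\subsection{Lower bounds and conclusion}

\begin{prop}\label{prop:lower}
Under the hypotheses of Theorem \ref{thm:main}, let $t\in(0,T]$ satisfy $u(t)\not\equiv0$, and let $0\le\beta<2$. There is $c>0$ such that, with probability tending to $1$,
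\begin{enumerate}[(a)]
\item $\|u^N(t)-\bu^N(t)\|_\infty\ge c\sqrt{\log N/l}$, provided that $l\le N^{1/10}$;
\item $\|u^N(t)-\bu^N(t)\|_{H_N^\beta}\ge cN^\beta l^{-1/2}-o(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{prop:det}, Theorem \ref{thm:rate} and its proof apply with $j=1$. There are also a species $a$, a ball $O$ and a constant $c_0>0$ such that $u_a(t)\ge2c_0$ on $O$, and $\bu_a^N(t)\ge c_0$ on $O$ for large $N$.

(a) Let $\epsilon=c\sqrt{q/l}$, and define
\[
f_x(z,k)=l^{-1}\ind\{z_a>\bu^N_{x,a}(t)+\epsilon\}.
\]
This family is of class $\FF_1$. For a cell $x$ that meets $O$, let $\mu=l\bu^N_{x,a}(t)$ and $i=\lfloor\mu+\epsilon l\rfloor+1$. We have $i!\le e\sqrt i\,(i/e)^i$ and $i\log(i/\mu)-i+\mu\le(i-\mu)^2/\mu$. Therefore
\[
\Pi f_x(\bu^N_x(t),k)\ge\frac{e^{-\mu}\mu^i}{l\;i!}\ge\frac{e^{-(i-\mu)^2/\mu}}{e\,l\sqrt i}\ge c'\,l^{-3/2}q^{-1/2}N^{-2c^2/c_0}.
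\]
For $c$ small and $l\le N^{1/10}$, this is at least $N^{-1/5}$ for large $N$. The error in \eqref{eq:d} with $\varphi=\ind_O$ is at most $LN^{-1/4}$. So $\langle f(u^N(t),v^N(t)),\ind_O\rangle>0$ with probability tending to $1$, which proves (a).

(b) Choose $h\in(0,t)$ and $c_1>0$ such that $\int_{\T^d}u_a(s)\ge2c_1$ for $s\in[t-h,t]$. By \eqref{eq:c} and Proposition \ref{prop:det}, with probability tending to $1$ we have $\|u^N_a(s)\|_{L^1}\ge c_1$ on this interval.

We apply Lemma \ref{lem:L2} at $s=t$ with $g=N^{-2}\Delta_N\delta_0$. Here $|g|_1=4d$, $|g|_2^2\ge4$ and $|p^a_h*g|_2^2\le C\theta(h)\to0$. By \eqref{eq:energy}, with probability tending to $1$,
\[
\|N^{-2}\Delta_NY_a(t)\|_{L^2}^2\ge\frac{c_1}l\big(|g|_2^2-|p_h^a*g|_2^2\big)-\frac L{l\sqrt N}\ge\frac{c_1}l .
\]
Since $\beta\le2$, the left-hand side is at most $CN^{-2\beta}\|Y(t)\|^2_{H_N^\beta}$. We conclude with \eqref{eq:wbeta}.
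\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:det}, it suffices to compare the process with the lattice system, and Theorem \ref{thm:rate} applies with $j=1$. Statements (ii) and (iii) follow from \eqref{eq:a} and \eqref{eq:b}.

For (i), we use \eqref{eq:b} with $\beta=0$, and \eqref{eq:c} with $F^2$ and $\varphi=1$. They show that $u^N$ and $F(v^N)$ stay in a fixed ball of $L^2$ on $[0,T]$, with probability tending to $1$. By \eqref{eq:c}, each Fourier coefficient of $u^N-\bu^N$ and of $F(v^N)-\bn^N[F]$ tends to $0$ uniformly in time. This gives convergence in $H^{-\alpha}$.

If $l/\log N$ stays bounded along a subsequence, Propositions \ref{prop:lower}(a) and \ref{prop:det} exclude convergence in $L^\infty$ at time $t$. If $lN^{-2\beta}$ stays bounded along a subsequence, Propositions \ref{prop:lower}(b) and \ref{prop:det} exclude convergence in $H_N^\beta$ at time $t$.
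\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
It is enough to argue along subsequences. We may thus assume that the initial data converge almost surely and, by conditioning on them, that they are deterministic. Let $M'>\sup_{t\le T}\|u(t)\|_\infty+1$, and replace the rates by $\lambda_r(u\wedge M',k)$. Assumptions \ref{ass:rate} and \ref{ass:init} then hold, and Assumption \ref{ass:lim} holds along a further subsequence.

The truncated rates are bounded in $u$, so the solution $(\hat u,\hat\nu)$ of the corresponding system \eqref{eq:lim} is global. The rates are affine in $k$, so $\hat u$ and the mean of $\hat\nu$ solve the truncated version of \eqref{eq:DH}. By Gr\"onwall's inequality, bounded solutions of that system are unique. This pair is therefore $(u,v)$, and Theorem \ref{thm:main} proves the corollary for the truncated process.

The original and truncated processes can be coupled so that they agree until $u^N$ exceeds $M'$. If either one converges to $u$ uniformly on $[0,T]\times\T^d$, they agree on $[0,T]$ with probability tending to $1$. Both directions of the statement thus carry over to the original process.
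\end{proof}

\begin{remark}\label{rem:sharp}
Take $m=n=1$, $D=1$, $l\ge N^5$ and zero initial data. In each cell, let rare molecules be created at rate $1$, and abundant ones at rate $lk$. Then the processes $\MM_y(t)=v^N_y(t)-t$ are independent compensated Poisson processes, and $\bu^N=u=t^2/2$. With $\mathcal G_\sigma=\int_0^\sigma p_s\,ds$,
\[
(w-\bu^N)(T)=\int_0^T\mathcal G_{T-s}*d\MM(s).
\]
We have $|\mathcal G_\sigma|_1=\sigma$, and $\mathcal G_\sigma(0)\ge cN^{-2}$ for $\sigma\ge N^{-2}$. So the variance at a site is
\[
\int_0^T|\mathcal G_\sigma|_2^2\,d\sigma\ge c\max(N^{-d},N^{-4})=c\rho^2 .
\]
Since $\mathcal G_\sigma$ increases with $\sigma$ and $|\mathcal G_T|_2\le2|\mathcal G_{T/2}|_2$, the fourth moment is at most a constant times the squared variance. Also $\|Y\|_\infty\le\Gamma b=o(\rho)$ with probability tending to $1$. By the Paley--Zygmund inequality, $\|u^N(T)-\bu^N(T)\|_\infty\ge c\rho$ with probability bounded away from $0$. So $\rho$ cannot be improved in \eqref{eq:a}.

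In the same example,
\[
\Delta_N(w-\bu^N)(T)=\int_0^Tp_{T-s}*d\MM(s)-\MM(T).
\]
In probability, the integral tends to $0$ in $L^2$ by \eqref{eq:int}, while $\|\MM(T)\|_{L^2}^2\to T$. By \eqref{eq:Ybeta}, $Y(T)\to0$ in $H_N^2$. So there is no convergence in $H_N^2$, although $lN^{-4}\to\infty$.
\end{remark}

\appendix
\section{Existence and uniqueness for the deterministic systems}\label{sec:app}

We first collect the properties of the chains that describe the discrete scale.

\begin{lemma}\label{lem:chain}
Let $V$ be a process on $\N^n$ that jumps by $\gamma_r'$ with intensity $\mu_r(s)$, for $r\in\RR_D$. Suppose that
\[
\sum_r\mu_r(s)(e^{s_r/K}-1)\le G_s(1+|V_s|)
\]
for a nonnegative, adapted, locally bounded process $G_s$.
\begin{enumerate}[(a)]
\item Let $0<z\le1/K$ and $z_t=z\exp(-K\int_0^tG_s\,ds)$. Then $\exp(z_t(1+|V_t|))$ is a local supermartingale.
\item Suppose that $G_s\le C$, and that the intensities are deterministic functions $\mu_r(s,k)$ of time and state, bounded by $C(1+|k|)^C$. Then the chain does not explode. Its transition operators satisfy $P_{s,t}(1+|\cdot|)^i\le C_i(1+|\cdot|)^i$ for $s\le t\le T$ and all $i\ge1$.
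\item Let two chains as in (b) satisfy $|\mu_r-\mu_r'|(s,k)\le\delta(s)(1+|k|)^C$. Then, for $F$ of polynomial growth,
\[
|P_{0,t}F-P'_{0,t}F|(k)\le C'(1+|k|)^{C'}\int_0^t\delta(s)\,ds .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By convexity, $e^{z_ts_r}-1\le Kz_t(e^{s_r/K}-1)$. So the drift of the process, divided by its value, is at most $(\dot z_t+Kz_tG_t)(1+|V_t|)=0$.

(b) Start from $k$ at time $s$, and take $z=1/(K(1+|k|))$. The maximal inequality shows that $\sup_{t\le T}(1+|V_t|)/(1+|k|)$ has an exponential tail, uniformly in $k$ and $s$.

(c) The function $\phi(s,\cdot)=P_{s,t}F$ solves the backward equation and has polynomial growth. Let $Q_s$ and $Q'_s$ be the two generators. Dynkin's formula for $\phi(s,V_s')$, justified by the tail bound above, gives
\[
P'_{0,t}F-P_{0,t}F=\int_0^tP'_{0,s}(Q_s'-Q_s)P_{s,t}F\,ds .
\]
We conclude with (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exist}]
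The polynomial bounds, the Lipschitz bounds and inequality \eqref{eq:lyap} pass to the Poisson averages and to their limits, with uniform constants for $u$ in a bounded set. For a bounded measurable function $u$, let $\nu^u(s,x)$ be the law of the chain with generator $Q(u^+(\cdot,x))$ and initial law $\nu_0(x)$. Put
\[
H_s[u](x)=\nu^u(s,x)[\bar R(u^+(s,x),\cdot)].
\]
The laws $\nu_0(x)$ have uniformly bounded exponential moments. By Lemma \ref{lem:chain}, $H$ is bounded on bounded sets, and on such sets
\[
\|H_s[u]-H_s[u']\|_\infty\le C\sup_{\sigma\le s}\|u(\sigma)-u'(\sigma)\|_\infty .
\]
The contraction principle, applied to
\[
u(t)=e^{tD\Delta}u_0+\int_0^te^{(t-s)D\Delta}H_s[u]\,ds,
\]
gives a unique maximal solution, which continues for as long as it stays bounded. It is continuous for $t>0$ by smoothing.

A reaction that consumes species $a$ has rate zero when that species is absent. So $\bar R_a(u,k)\ge0$ when $u_a=0$, and therefore $H_s[u]_a\ge-Cu_a^+(s)$. The maximum principle gives $u\ge0$, and the positive part can be removed. The proof for the lattice system is identical.
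\end{proof}

\end{document}
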